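# Sharp Asymptotics and Optimal Inputs for the Entropy-Constrained Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian channel in $\mathbb R^d$ with constraints on both the power and the entropy of the input. At low SNR, the gap to the unconstrained capacity is shown to have the order of an even power of the SNR. The exponent changes only at the entropies needed to match successive Gaussian moments. For the scalar channel, the first such threshold is found exactly, and it is attained by an asymmetric three-point law. At high SNR, we prove the conjecture of Girish, Shamai and Telatar that the optimal scalar inputs converge to a discrete Gaussian. Finally, we determine in every dimension the growth of the moment thresholds and the doubly exponential decay of the gap at large entropy. Both are governed by one geometric constant, which the hexagonal, $E_8$ and Leech lattices attain in dimensions 2, 8 and 24.

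## I. Introduction and preliminaries

The Gaussian channel in dimension $d$ with SNR $s>0$ is
$$Y=\sqrt s\,X+Z,$$
where $Z\sim\mathcal N(0,I_d)$ is independent of $X$. Its entropy-constrained capacity, and the gap to the unconstrained capacity, are
$$C(h,s)=\sup\{I(X;Y):\ E|X|^2\le d,\ H(X)\le h\},\qquad \Delta(h,s)=\tfrac d2\log(1+s)-C(h,s).$$
Here $h>0$ and logarithms are natural. Write $\varphi_v$ for the density of $\mathcal N(0,vI_d)$, and put $\varphi=\varphi_1$ and $q=\varphi_{1+s}$. If $p$ is the density of $Y$, then
$$\tfrac d2\log(1+s)-I(X;Y)=D(p\|q)+\frac{s\,(d-E|X|^2)}{2(1+s)}.\tag{1}$$

Girish, Shamai and Telatar [1] introduced the scalar problem to model a transmitter fed through a rate-limited link. They related it to a moment problem, which we express through
$$\eta(n)=\inf\{H(X):\ X\text{ and }\mathcal N(0,I_d)\text{ have the same moments of total degree}\le n\}.$$
For $d=1$ they proved that $\eta(3)=0$, that $\eta(4)\ge0.918$ bit, and that $\Delta(h,s)=O(s^4)$ as $s\to0$. Their expansion concerns a fixed input. It gives no matching lower bound on $\Delta$, since the optimal input varies with $s$.

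For large $h$, the results of Calmon, Polyanskiy and Wu [2] give $e^{-c_1e^{4h}}\le\Delta\le c_2e^{-c_3e^h}$ when $d=1$, as noted in [1]. The related constraint on the number of atoms was studied in [3], [4]. An entropy constraint permits infinitely many atoms, so converses that count atoms do not apply to it.

The high-SNR regime was treated in [5], also for $d=1$. There, a discrete Gaussian was shown to have the largest minimum distance among inputs of given power and entropy. The authors conjectured that the capacity-achieving inputs converge weakly to this law as $s\to\infty$.

This paper proves that conjecture and resolves the low-SNR and large-entropy asymptotics in every dimension. At low SNR we show that $\Delta(h,s)=\Theta(s^{2m})$ whenever $\eta(2m-2)<h<\eta(2m)$. For $d=1$ we obtain an exact formula for $\eta(4)$, whose value is about $0.994$ bit.

We then show that, as $n\to\infty$ and $h\to\infty$ respectively,
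$$\eta(n)=\frac d2\log\frac{e\,n}{\pi K_d}+o(1),\qquad \log\frac1{\Delta(h,s)}\sim\frac{\pi K_d}{e}\,\theta\tanh\theta\;e^{2h/d},$$
where $\cosh\theta=1+1/s$. The constant $K_d$ does not depend on the SNR. It lies between Hermite's constant and the corresponding linear programming bound for sphere packing, which gives $K_2=2/\sqrt3$, $K_8=2$ and $K_{24}=4$.

We use the following standard facts. Let $\psi_k=\mathrm{He}_k/\sqrt{k!}$ be the orthonormal Hermite polynomials and $u_k(t)=\pi^{-1/4}\psi_k(\sqrt2t)e^{-t^2/2}$ the Hermite functions. For a multi-index $k$ of total degree $|k|$, take products over the coordinates. The $u_k$ form an orthonormal basis of $L^2(\mathbb R^d)$ and are eigenfunctions of the Fourier transform. Cramér's inequality [6] gives $|\psi_k(x)|\le e^{|x|^2/4}$, and hence $|u_k|\le1$. Mehler's formula states that for $0<r<1$,
$$\sum_kr^{|k|}u_k(t)u_k(t')=\big(\pi(1-r^2)\big)^{-d/2}\exp\Big(-\frac{(1+r^2)(|t|^2+|t'|^2)-4r\,t\cdot t'}{2(1-r^2)}\Big).\tag{2}$$
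In particular, $\Gamma_r(t)=(\sum_kr^{2|k|}u_k(t)^2)^{1/2}$ is a Gaussian function. Richter's theorem [7, Theorem 1.24] states that, given a positive measure and $N$ integrable real functions, some positive measure with at most $N$ atoms gives each function the same integral.

Section II treats low SNR, and Section III computes the four-moment threshold. The conjecture is proved in Section IV. Section V treats large entropy, and Section VI lists the remaining questions.

## II. Low SNR analysis of the capacity gap

This section determines the order of $\Delta(h,s)$ as $s\to0$. We first derive an expansion of the channel whose bounds are uniform over all inputs.

### A. A Hermite expansion of the channel

Put
$$\cosh\theta=1+\frac1s,\qquad\rho=e^{-\theta/2},\qquad v=\coth\theta=\frac{1+s}{\sqrt{1+2s}},\qquad a=\sqrt{v/s}.$$
We describe an input by the law $P$ of $\sqrt v\,X$, so that $p(y)=\int\varphi(y-t/a)\,dP(t)$. The choice $P=\varphi_v$ gives $p=q$. Define
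$$e_k(P)=\int\frac{u_k}{\varphi_v}\,dP-\int u_k\,dt.\tag{3}$$
This is the error of $P/\varphi_v$ as a quadrature rule for $u_k$. Quadrature adapted to the Mehler eigenfunctions of a Gaussian kernel was used earlier in [8].

**Lemma 1.**

(a) For every probability measure $P$, with $D=D(p\|q)$,
$$|e_k(P)|\le C\big(\rho^{-|k|}\sqrt D+\rho^{-2|k|}D\big).$$
The constant $C$ depends only on $s$ and $d$, and stays bounded as $s\to0$.

(b) Let $P=\varphi_v\mu$ be a finite positive measure with $e_k(P)=0$ for $|k|\le n$. For $\rho<r<1$,
$$\Big(\int\frac{(p-q)^2}q\Big)^{1/2}\le C\Big(\frac\rho r\Big)^n\Big(\int\Gamma_r\,d\mu+\int\Gamma_r\,dt\Big).$$

*Proof.* Let $b=(2v)^{-1/2}$ and $w_k(y)=b^{d/2}u_k(by)$. The $w_k$ form an orthonormal basis. We have
$$\frac{1+\rho^2}{1-\rho^2}=\sqrt{1+2s},\qquad\frac{2\rho}{1-\rho^2}=\sqrt{2s}.$$
Comparing the coefficients of $|t|^2$, $|y|^2$ and $t\cdot y$ with those in (2) gives
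$$\mathcal K(t,y):=\frac{\varphi_v(t)\varphi(y-t/a)}{\sqrt{q(y)}}=A\sum_k\rho^{|k|}u_k(t)w_k(y).\tag{4}$$
Evaluation at $t=y=0$ shows that $A>0$ and that $A$ has a positive limit as $s\to0$.

Let $g_k=w_k/\sqrt q$, so that $\int g_k^2q=1$. Integrating (4) against $w_k(y)$, and then against $P/\varphi_v-dt$, gives
$$A\rho^{|k|}e_k(P)=\int g_k\,(p-q).$$
Integrating (4) against $u_k(t)$ gives
$$A\rho^{|k|}g_k(y)=\int u_k(t)\,\frac{\varphi_v(t)\varphi(y-t/a)}{q(y)}\,dt.$$
The right side averages $u_k$ against a probability density, so $|g_k|\le A^{-1}\rho^{-|k|}$. Now write
$$p-q=2\sqrt q\,(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2.$$
Part (a) follows from the Cauchy–Schwarz inequality and $\int(\sqrt p-\sqrt q)^2\le D$.

For (b), the function $(p-q)/\sqrt q=\int\mathcal K(t,\cdot)\,(d\mu-dt)$ is orthogonal to $w_k$ for $|k|\le n$. The component of $\mathcal K(t,\cdot)$ orthogonal to these $w_k$ has norm at most $A(\rho/r)^n\Gamma_r(t)$. Minkowski's integral inequality finishes the proof. ∎

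### B. The order of the gap

Approximately correct moments can be made exact at a negligible cost in entropy.

**Lemma 2.** Fix $n$. Let $P_j$ be discrete probability measures whose moments of degree at most $n$ converge to those of $\mathcal N(0,I_d)$. Then there are $\beta_j\to0$ and probability measures $\tilde P_j$ on a fixed finite set such that, for large $j$, $(1-\beta_j)P_j+\beta_j\tilde P_j$ has exactly the Gaussian moments up to degree $n$. In particular, $\eta(n)\le\liminf H(P_j)$.

*Proof.* The Gaussian moment vector $M$ lies in the interior of the convex hull of $\{(x^k)_{1\le|k|\le n}:x\in\mathbb R^d\}$. Otherwise a nonconstant polynomial would be everywhere at least its Gaussian mean. Hence there is a finite set $S$ whose probability measures realize all moment vectors near $M$.

Let $M_j$ be the moment vector of $P_j$. If $M_j\ne M$, take $\beta_j=|M_j-M|^{1/2}$, and let $\tilde P_j$ on $S$ have moment vector $M+(1-\beta_j)(M-M_j)/\beta_j$. The mixture has moment vector $M$. Its entropy exceeds $H(P_j)$ by at most $\beta_j\log|S|$ plus the binary entropy of $\beta_j$. ∎

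We record three consequences.

1. Finitely supported laws suffice in the definition of $\eta(n)$. Condition a law on growing finite sets and apply Lemma 2.
2. We have $\eta(2m+1)=\eta(2m)$. Let a finitely supported $P$ match the moments up to degree $2m$. The vectors $(x^k)_{|k|=2m+1}$ form a spanning set that is closed under negation. So some finitely supported positive measure supplies the missing moments of degree $2m+1$. Dilate it by $L$, multiply it by $L^{-2m-1}$, add it to $P$ and normalize. As $L\to\infty$ the entropy tends to $H(P)$, and Lemma 2 applies.
3. We have $\eta(2)=0$. Put mass $1/(2L^2)$ at $\pm L$ on each coordinate axis and the remainder at the origin.

**Theorem 1.** Let $m\ge2$ and $s\to0$. If $h>\eta(2m-2)$, then $\Delta(h,s)=O(s^{2m})$. If $h<\eta(2m)$, then $\liminf s^{-2m}\Delta(h,s)>0$.

*Proof.* Suppose $h>\eta(2m-2)$. Then some finitely supported $X$ with $H(X)\le h$ matches the moments up to degree $2m-1$. By (1) and the Hermite expansion of the $\chi^2$-divergence, as in [3],
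$$\Delta(h,s)\le\chi^2(p\|q)=\sum_{|k|\ge2m}\Big(\frac s{1+s}\Big)^{|k|}\big(E\psi_k(X)\big)^2.$$
Cramér's inequality bounds $E\psi_k(X)$ uniformly in $k$, so the sum is $O(s^{2m})$.

Conversely, suppose $\Delta(h,s)=o(s^{2m})$ along a sequence $s\to0$. By (1) there are inputs with $H(P)\le h$ and $D=o(s^{2m})$. Since $\rho^{-2}\le2+2/s$, Lemma 1(a) gives $e_k(P)\to0$ for $|k|\le2m$. Thus the mass and the moments up to degree $2m$ of $\nu=(\varphi/\varphi_v)P$ converge to those of $\mathcal N(0,I_d)$.

Let $\bar\nu$ be $\nu$ normalized. Since $\nu\le v^{d/2}P$ and $v\to1$, we have $P\ge(1-o(1))\bar\nu$. Concavity of entropy gives $H(\bar\nu)\le h+o(1)$. Lemma 2 then yields $\eta(2m)\le h$. ∎

Section V shows that $\eta(n)\to\infty$. Theorem 1 therefore gives the exact order for every $h$ outside a discrete set.

## III. The four-moment threshold

In this section $d=1$. We compute the entropy at which the gap stops being of order $s^4$.

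For $t\in\mathbb R$, let $\sigma_t$ put mass $2/(3+x^4)$ on each root $x$ of
$$x^3-3x+t(x^2-1).$$
The $\sigma_t$ are exactly the three-point laws with the first four Gaussian moments. Indeed, the node polynomial of such a law is orthogonal to $1$ and $x$, so it equals $\mathrm{He}_3+t\,\mathrm{He}_2$ for some $t$. The $3\times3$ matrix $(\sqrt{p_i}\,\psi_k(x_i))_{i,\,k\le2}$ is orthogonal, which gives the stated masses. Conversely, the cubic has three distinct real roots, because its values at $\pm1$ are $\mp2$. The interpolatory rule on these roots is exact up to degree 4, and so has positive weights.

**Theorem 2.** For $d=1$, $\ \eta(4)=\min_{t\in\mathbb R}H(\sigma_t)<\log2$.

*Proof.* For $t=161/24$ the atoms are $-7$ and $(7\pm\sqrt{2257})/48$. Their masses are approximately $0.00083$, $0.42892$ and $0.57025$. Hence $\eta(4)<0.690<\log2$.

On a fixed finite support, the weights that match four moments form a polytope. Entropy is concave, so it is minimized at a vertex, and a vertex has at most five atoms. Consider all laws with at most five atoms, first three moments $(0,1,0)$, and fourth moment at most 3. This class is weakly compact and entropy is lower semicontinuous. So entropy has a minimizer $\sigma$ in the class, and $H(\sigma)\le\eta(4)<\log2$.

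The only law in the class with fewer than three atoms is uniform on $\{\pm1\}$. Thus $\sigma$ has at least three atoms $x_i$, with masses $p_i$. No nonzero polynomial of degree at most 4 has three double roots. The moments of orders $0,\dots,4$ therefore have linearly independent gradients in the variables $(p_i,x_i)$.

Lagrange's conditions now give a polynomial $\Phi$ of degree at most 4 with
$$-\log p_i=\Phi(x_i),\qquad\Phi'(x_i)=0.$$
If the fourth moment is below 3, then $\Phi$ has degree at most 3. The polynomial is not constant, since equal masses would give $H(\sigma)\ge\log3$. So $\Phi'$ is a nonzero cubic. Hence $\sigma$ has exactly three atoms and fourth moment 3, which means that $\sigma=\sigma_t$ for some $t$. ∎

Numerically, the minimum is $0.6892$ nats, or $0.994$ bit. The minimizer is asymmetric, since the only symmetric member of the family, $\sigma_0$, has entropy $1.25$ bits.

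## IV. High SNR analysis of the optimal inputs

In this section $d=1$, and we prove the conjecture of [5]. A genie-aided bound first forces every limit of optimal inputs to have well-separated atoms. Applied within short intervals, the same bound shows that no entropy is lost in the limit.

We use the following known results. The supremum defining $C(h,s)$ is attained [1, Proposition 1]. Among laws with $EX^2=1$ and $H(X)=h$, the minimum distance between atoms has a unique maximizer $N_h$ [5, Proposition 1]. If $\delta_h$ is the maximal distance, then $N_h$ gives the point $i\delta_h$, $i\in\mathbb Z$, a mass proportional to $e^{-\lambda i^2}$ for some $\lambda>0$. Finally, by [5, Theorem 1],
$$h-C(h,s)\le\exp\big(-s\delta_h^2/8+o(s)\big).\tag{5}$$

The next lemma is a version of the two-point genie argument of [9], which was extended to non-equiprobable inputs in [10]. Let $Q$ denote the Gaussian tail function.

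**Lemma 3.** Let $X$ be discrete, let $U$ be a function of $X$, and let $X'$ be a conditionally independent copy of $X$ given $U$. Then
$$H(X|Y)\ge E\Big[1_{\{X\ne X'\}}\,Q\big(\sqrt s\,|X-X'|/2\big)\Big].$$

*Proof.* Take $(X,X')$ independent of $Z$ and reveal the unordered pair $\{X,X'\}$. This does not increase the conditional entropy. By exchangeability, $X$ is uniform on the revealed pair. When the two points differ, the least error probability is $Q(\sqrt s|X-X'|/2)$. The conditional entropy of a binary variable is at least this error probability. ∎

**Theorem 3.** Let $h>0$, and for each $s$ let $X_s$ be any input achieving $C(h,s)$. Then $X_s$ converges in distribution to $N_h$ as $s\to\infty$. Moreover,
$$\lim_{s\to\infty}-\frac1s\log\big(h-C(h,s)\big)=\frac{\delta_h^2}8.$$

*Proof.* Consider a sequence $s\to\infty$ and a number $\delta\ge\delta_h$ such that, along the sequence,
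$$H(X_s|Y)\le h-C(h,s)\le\exp\big(-s\delta^2/8+o(s)\big).\tag{6}$$
By (5), $\delta=\delta_h$ is allowed for every sequence. The power constraint gives tightness, so we may assume that $X_s$ converges to a law $P$ with second moment at most 1. It suffices to show that $P=N_h$ and $\delta=\delta_h$.

Suppose that two distinct support points of $P$ are at distance less than some $\delta'<\delta$. Then the open set $\{0<|x-x'|<\delta'\}$ has positive $P\otimes P$ measure. Lemma 3 with constant $U$ gives $H(X_s|Y)\ge c\,Q(\sqrt s\,\delta'/2)$ for large $s$, which contradicts (6). Hence $P$ is discrete, with minimum distance at least $\delta$.

Partition $\mathbb R$ into consecutive intervals of length $\delta/2$ whose endpoints avoid the support of $P$. Let $U_s\in\mathbb Z$ index the interval containing $X_s$. Lemma 3 and (6) give
$$\Pr(X_s\ne X_s')\le\frac{H(X_s|Y)}{Q(\sqrt s\,\delta/4)}\le\exp\big(-3s\delta^2/32+o(s)\big).$$
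Since $E\,\mathrm{Var}(X_s|U_s)\le\delta^2\Pr(X_s\ne X_s')$, it follows that
$$C(h,s)\le H(U_s)+\tfrac12\log\big(1+sE\,\mathrm{Var}(X_s|U_s)\big)=H(U_s)+o(1).$$
Also $H(U_s)\le h$, so $H(U_s)\to h$.

The variables $U_s$ converge in distribution and have bounded second moments. The inequality $p\log(1/p)\le p|i|+e^{-|i|}$ makes the tails of their entropy sums uniformly small. Thus $H(U_s)$ converges to the entropy of the limit. Each interval contains at most one atom of $P$, so $H(P)=h$.

Rescaling $P$ to unit second moment does not decrease its minimum distance. The definition of $\delta_h$ therefore forces $\delta=\delta_h$, and forces $P$ to have unit second moment. By uniqueness, $P=N_h$. ∎

## V. Large entropy analysis and sphere packing

We return to general $d$ and reduce both $\eta(n)$ and $\Delta(h,s)$ to one extremal problem on flat tori. For achievability, a periodic configuration is weighted by a Gaussian and then corrected by exponentially rare atoms. For the converse, a good input is cut into small cells, and each cell is wrapped onto a torus.

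### A. The geometric constant

Let $\Lambda\subset\mathbb R^d$ be a lattice of covolume 1, with dual $\Lambda^*$. A *design of strength $R$* is a discrete probability measure $\sigma$ of finite entropy on $\mathbb R^d/\Lambda$ such that
$$\hat\sigma(l):=\int e^{2\pi i\,l\cdot x}\,d\sigma(x)=0\qquad\text{for all }l\in\Lambda^*\text{ with }0<|l|<R.$$
Taking the supremum over all lattices and designs, define
$$K_d=\sup R^2e^{-2H(\sigma)/d}.$$
Let $\gamma_d$ be Hermite's constant, the largest squared minimum distance of a lattice of covolume 1.

The next bound is the linear programming argument of Cohn and Elkies [11], with space and frequency exchanged. Configurations with a spectral gap are studied by such methods in [12].

**Lemma 4.** Let $g$ be real, even and continuous, and let $\hat g(y)=\int g(x)e^{-2\pi ix\cdot y}dx$. Assume that $g$ and $\hat g$ are both $O(|x|^{-d-c})$ for some $c>0$. Suppose that $g(0)=\hat g(0)=1$, that $\hat g\ge0$, and that $g(x)\le0$ for $|x|\ge r_0$. Then $\gamma_d\le K_d\le r_0^2$.

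*Proof.* A single point is a design whose strength is the minimum distance of $\Lambda^*$. This gives the lower bound.

For the upper bound, let $L=R/r_0$. By Poisson summation,
$$f(x)=\sum_{l\in\Lambda^*}g(l/L)e^{2\pi i\,l\cdot x}=L^d\sum_{z\in\Lambda}\hat g\big(L(z-x)\big)$$
is nonnegative and satisfies $f(0)\ge L^d$. Hence
$$L^d\sum_x\sigma(x)^2\le\iint f(x-y)\,d\sigma(x)\,d\sigma(y)=\sum_lg(l/L)|\hat\sigma(l)|^2\le1.$$
It follows that $H(\sigma)\ge-\log\sum_x\sigma(x)^2\ge d\log L$. ∎

A rescaled autocorrelation of a bump function shows that $K_d<\infty$. The function $(1-|x|)_+$ gives $K_1=1$. Schwartz functions satisfying the hypotheses with $r_0^2=\gamma_d$ were constructed for $d=8$ in [13], for $d=24$ in [14], and for $d=2$ in the computer-assisted preprint [15]. Therefore
$$K_1=1,\qquad K_2=2/\sqrt3,\qquad K_8=2,\qquad K_{24}=4.\tag{7}$$

### B. Construction

The flatness of a lattice Gaussian is controlled by the dual lattice, an idea familiar from [16]. We combine it with a correction that makes the quadrature exact.

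**Lemma 5.** Fix $v\ge1$, $0<r<1$ and $0<K<K_d$. There are discrete positive measures $\mu_n$ with the following properties as $n\to\infty$.

1. $\int u_k\,d\mu_n=\int u_k\,dt$ for all $|k|\le n$.
2. $\int f\,d\mu_n\to\int f\,dt$ for $f\in\{\varphi_v,\ |t|^2\varphi_v,\ \Gamma_r\}$.
3. The probability measure proportional to $\varphi_v\mu_n$ has entropy at most $\frac d2\log\frac{evn}{\pi K}+o(1)$.

*Proof.* Choose a design $\sigma$ with $R^2e^{-2H(\sigma)/d}=(1+\varepsilon)^2K$ for some $\varepsilon>0$. Extend it periodically to $\mathbb R^d$, and put
$$\lambda=\frac{2\pi R}{(1+\varepsilon)\sqrt{2n}},\qquad\sigma_\lambda=\lambda^d\sum_{x\in\mathbb R^d}\sigma(x)\,\delta_{\lambda x}.$$
Let $\epsilon_k=\int u_k\,d\sigma_\lambda-\int u_k\,dt$. Poisson summation and the eigenfunction property give
$$|\epsilon_k|\le(2\pi)^{d/2}\sum_{l\in\Lambda^*,\ |l|\ge R}|u_k(2\pi l/\lambda)|.$$
For $|k|\le n$ and $\tau>0$, formula (2) with parameter $e^{-2\tau}$ gives
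$$u_k(\xi)^2\le C_\tau\exp\big(2\tau n-|\xi|^2\tanh\tau\big).$$
Choose $\tau$ so small that $(1+\varepsilon)^2\tanh\tau>\tau$. Then $|u_k(\xi)|\le Ce^{-c|\xi|^2}$ for $|\xi|\ge(1+\varepsilon)\sqrt{2n}$. Consequently $\beta:=\sum_{|k|\le n}|\epsilon_k|$ is exponentially small in $n$.

Let $G=\sum_{|k|\le n}\epsilon_ku_k$. Since $|G|\le\beta$, the measure $(\beta-G)\,dt$ is positive, with density at most $2\beta$. Richter's theorem replaces it by a measure $\zeta$ with $O(n^d)$ atoms, preserving the integrals of the $u_k$ with $|k|\le n$ and of the three functions in property 2. Set
$$\mu_n=\frac{\sigma_\lambda+\zeta}{1+\beta}.$$
Property 1 follows from $\int Gu_k\,dt=\epsilon_k$. Property 2 follows from the convergence of Riemann sums.

The law proportional to $\varphi_v\sigma_\lambda$ gives $\lambda x$ a mass proportional to $\varphi_v(\lambda x)\lambda^d\sigma(x)$. Again by Riemann sums, its entropy is
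$$\tfrac d2\log(2\pi ev)-d\log\lambda+H(\sigma)+o(1)=\tfrac d2\log\frac{evn}{\pi K}+o(1).$$
The part coming from $\zeta$ has probability $O(\beta)$ and $O(n^d)$ atoms. It adds only $o(1)$ to the entropy. ∎

### C. Converse

We first find the range of frequencies that $2m$ moments control.

**Lemma 6.** Let $\nu$ be a positive measure on $\mathbb R$ with $|\int\psi_j\psi_l\,d\nu-\delta_{jl}|\le\alpha\le1$ for all $j,l\le m$. For $0<\varepsilon<1$ and $|\xi|\le2(1-\varepsilon)\sqrt m$,
$$\Big|\int e^{i\xi x}d\nu(x)-e^{-\xi^2/2}\Big|\le m\alpha+Ce^{-cm},$$
where $C,c>0$ depend only on $\varepsilon$.

*Proof.* Let $c_k(t)=e^{-t^2/2}(it)^k/\sqrt{k!}$ and $f_t=\sum_{k<m}c_k(t)\psi_k$. The identities
$$c_k'=i\big(\sqrt k\,c_{k-1}+\sqrt{k+1}\,c_{k+1}\big),\qquad x\psi_k=\sqrt{k+1}\,\psi_{k+1}+\sqrt k\,\psi_{k-1}$$
give
$$\partial_tf_t-ixf_t=i\sqrt m\,\big(c_m\psi_{m-1}-c_{m-1}\psi_m\big),\qquad f_0=1.$$
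The numbers $|c_k(t)|^2$ are the Poisson probabilities with mean $t^2$. For $|t|\le(1-\varepsilon)\sqrt m$, their sum over $k\ge m-1$ is exponentially small in $m$. Integrating $\partial_t(e^{-itx}f_t)$ therefore gives
$$\|f_t-e^{itx}\|_{L^2(\nu)}\le Ce^{-cm}.$$

Take $t=\xi/2$. Then $\int e^{i\xi x}d\nu$ is exponentially close to $\int f_t^2\,d\nu$. The latter differs from $\sum_{k<m}c_k^2$ by at most $\alpha(\sum_{k<m}|c_k|)^2\le m\alpha$. Finally, $\sum_{k\ge0}c_k^2=e^{-2t^2}$, and the terms with $k\ge m$ have an exponentially small sum. ∎

**Lemma 7.** Fix $v\ge1$ and define $e_k$ by (3). Let $n\to\infty$ through even integers. Suppose that $P_n$ are discrete probability measures with
$$\max_{|k|\le n}|e_k(P_n)|=O(e^{-cn}),\qquad\max_tP_n(t)=O(n^{-d/2}),$$
for some $c>0$. Then
$$H(P_n)\ge\frac d2\log\frac{evn}{\pi K_d}-o(1).$$

*Proof.* We may assume that $H(P_n)<\infty$. Drop the index $n$, and let $\mu=P/\varphi_v$ and $\nu=\varphi\mu$. Fix $0<\varepsilon<1/2$ and put $\omega=(1-2\varepsilon)\sqrt{2n}$.

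*Step 1: $\mu$ agrees with Lebesgue measure up to frequency $\omega$.* Take a unit vector $\mathbf u$ and $j,l\le n/2$. The function $\psi_j(\mathbf u\cdot t)\psi_l(\mathbf u\cdot t)\varphi(t)$ lies in the span of the $u_k$ with $|k|\le n$. By Cramér's inequality its $L^2$ norm is at most 1. So Lemma 6 applies to every one-dimensional projection of $\nu$, with $m=n/2$ and an exponentially small $\alpha$.

Thus $\int e^{i\xi\cdot t}d\nu$ is exponentially close to $e^{-|\xi|^2/2}$ for $|\xi|\le(1-\varepsilon)\sqrt{2n}$. It is bounded by 2 for all $\xi$. For fixed $f\in C_c^\infty$, the Fourier transform of $f/\varphi$ decays rapidly. Convolving with it gives, for every $N$,
$$\sup_{|\xi|\le\omega}\Big|\int f(t)e^{i\xi\cdot t}\,(d\mu-dt)\Big|=O(n^{-N}).\tag{8}$$
In particular, $\mu$ converges vaguely to Lebesgue measure.

*Step 2: each cell yields a design.* Mollify the indicator of the unit cube to obtain $\chi\in C_c^\infty$ with
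$$0\le\chi\le1,\qquad\sum_{z\in\mathbb Z^d}\chi(t-z)=1,\qquad\int\chi\log(1/\chi)\le\varepsilon.$$
Fix $\ell>0$ and $z\in\mathbb Z^d$, and let $\chi_z(t)=\chi(t/\ell-z)$. Push the measure $w=\ell^{-d}\chi_z\mu$ to $\mathbb R^d/\mathbb Z^d$ by the map $t\mapsto t/\ell$. By (8), its Fourier coefficients for $|l|\le R:=\ell\omega/2\pi$ differ from those of Haar measure by $O(n^{-N})$.

We correct these errors as in Lemma 5. Let $G$ be the real trigonometric polynomial whose Fourier coefficients are the errors, and let $\beta$ be the sum of their absolute values. Add a Richter discretization of $(\beta-G)\,dx$, and divide by $1+\beta$. The result is a design of strength $R$.

The added part has polynomially many atoms, and its mass is smaller than any power of $1/n$. Merging atoms does not increase entropy. The definition of $K_d$ therefore gives
$$\sum_tw(t)\log\frac1{w(t)}\ge d\log R-\frac d2\log K_d-o(1).$$
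Let $V=(2\pi\sqrt{K_d}/\omega)^d$. The mass of $w$ is $1+O(1/n)$, and $\log V=O(\log n)$. Using vague convergence for the function $\chi_z\log(1/\chi_z)$, we obtain
$$\sum_t\chi_z(t)\mu(t)\log\frac V{\mu(t)}\ge-\varepsilon\ell^d-o(1).\tag{9}$$

*Step 3: summing over cells.* Choose a constant $B$ such that $P(t)\le BV$ and $\log(B/\varphi_v(t))\ge1$ for all $t$. Then every term of
$$H(P)+\log(BV)=\sum_z\sum_t\chi_z(t)P(t)\log\frac{BV}{P(t)}$$
is nonnegative. Let $m_z$ be the minimum of $\varphi_v$ on the support of $\chi_z$. The inner sum is at least
$$m_z\sum_t\chi_z(t)\mu(t)\Big(\log\frac V{\mu(t)}+\log\frac B{\varphi_v(t)}\Big).$$
By (9), the identity $\int\chi_z=\ell^d$, and Fatou's lemma,
$$\liminf_n\big[H(P)+\log(BV)\big]\ge\int\Big(\sum_zm_z\chi_z\Big)\Big(\log\frac B{\varphi_v}-\varepsilon\Big)dt.$$
As $\ell\to0$, the function $\sum_zm_z\chi_z$ converges pointwise to $\varphi_v$. A second use of Fatou's lemma gives
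$$\liminf_n\,[H(P)+\log V]\ge\tfrac d2\log(2\pi ev)-\varepsilon.$$
Substitute the value of $V$ and let $\varepsilon\to0$. ∎

### D. The sharp asymptotics

To verify the hypothesis on atoms in Lemma 7, we use Esseen's inequality:
$$\max_tP(t)\le C_dL^{-d}\int_{|\xi|\le L}\Big|\int e^{i\xi\cdot t}dP(t)\Big|\,d\xi\qquad(L>0).\tag{10}$$
It follows by integrating $P$ against a nonnegative kernel whose Fourier transform is supported in the ball of radius $L$.

**Theorem 4.** In every dimension $d$,
$$\eta(n)=\frac d2\log\frac{e\,n}{\pi K_d}+o(1)\qquad(n\to\infty).$$

*Proof.* Lemma 5 with $v=1$ gives the upper bound, since $\varphi\mu_n$ has the Gaussian moments up to degree $n$.

For the lower bound we may take $n$ even. If $P$ matches the moments up to degree $n$, then $e_k(P)=0$ for $|k|\le n$, with $v=1$. Lemma 6 applies with $\alpha=0$ to each projection of $P$. Hence the integral in (10) is bounded for $L=\sqrt n$, and Lemma 7 applies. ∎

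**Theorem 5.** For every $d$ and every $s>0$, with $\cosh\theta=1+1/s$,
$$\lim_{h\to\infty}e^{-2h/d}\log\frac1{\Delta(h,s)}=\frac{\pi K_d}e\,\theta\tanh\theta.$$

*Proof.* *Achievability.* Fix $s'>s$, with corresponding parameters $\theta',\rho',v'$ and $q'$. Fix $\rho'<r<1$ and $K<K_d$, and take $\mu_n$ from Lemma 5 with $v'$. The measure $\varphi_{v'}\mu_n$ has mass $M\to1$. Let $\sqrt{v'}X'$ have the normalized law, and let $p$ be the output density of $X'$ at SNR $s'$. We have
$$\int\frac{(Mp-q')^2}{q'}=M^2\chi^2(p\|q')+(M-1)^2.$$
Lemma 1(b) therefore gives $D(p\|q')=O((\rho'/r)^{2n})$.

Rescale $X'$ to an input $X$ with $E|X|^2=d$. Since $E|X'|^2\to d$, the number $s''=s'E|X'|^2/d$ exceeds $s$ for large $n$. Consider
$$J(t)=\tfrac d2\log(1+t)-I(X;\sqrt tX+Z).$$
By the I-MMSE relation [17], $J$ is nondecreasing, because the minimum mean-square error is at most the linear one. Therefore
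$$J(s)\le J(s'')=D(p\|\varphi_{1+s''})\le D(p\|q').$$
By Lemma 5, the entropy constraint allows $n=(1-o(1))\,\pi Ke^{2h/d}/(ev')$. Thus the lower limit is at least $\frac{\pi K}{ev'}(\theta'+2\log r)$. Let $r\to1$, $K\to K_d$ and $s'\to s$, and recall that $1/v=\tanh\theta$.

*Converse.* Suppose that the upper limit exceeds $\kappa^2\pi K_d\theta/(ev)$ for some $\kappa>1$. Let $n$ be the largest even integer not exceeding $\kappa\pi K_de^{2h/d}/(ev)$. By (1), along a sequence $h\to\infty$ there are inputs with $H(P)\le h$ and $D\le e^{-\kappa\theta n}$. Since $\rho^{-2n}=e^{\theta n}$, Lemma 1(a) shows that $e_k(P)$ is exponentially small, uniformly for $|k|\le n$.

Compare the characteristic functions of $p$ and $q$ at $a\xi$. Pinsker's inequality gives
$$\Big|\int e^{i\xi\cdot t}dP(t)-e^{-v|\xi|^2/2}\Big|\le e^{a^2|\xi|^2/2}\sqrt{2D}.$$
The right side is exponentially small for $|\xi|^2\le\theta n/(2a^2)$. So (10) gives $\max_tP(t)=O(n^{-d/2})$. Lemma 7 now yields
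$$h\ge H(P)\ge h+\tfrac d2\log\kappa-o(1),$$
which is a contradiction. ∎

By (7), the optimal exponent in dimensions 2, 8 and 24 is achieved by a Gaussian on the hexagonal, $E_8$ or Leech lattice, together with the rare atoms of Lemma 5. For a given vanishing gap, these inputs need $\frac12\log K_d$ less entropy per coordinate than independent scalar inputs. The savings are about $0.104$ bit, exactly $0.5$ bit and exactly $1$ bit, at every fixed SNR.

## VI. Conclusion

We have determined the behavior of the entropy-constrained Gaussian channel in three regimes. At low SNR, the order of the gap is set by the thresholds $\eta(2m)$. At high SNR, the optimal scalar inputs converge to the discrete Gaussian, as conjectured in [5]. At large entropy, the exponent is the product of an explicit function of the SNR and the geometric constant $K_d$.

Some questions remain. Theorem 1 does not give the exact order when $h$ equals a threshold, and the only positive threshold computed here is $\eta(4)$ for $d=1$. Outside the four dimensions in (7), Lemma 4 only bounds $K_d$, and we have not decided when a weighted non-lattice design does better than every lattice.
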